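\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CDH}{\textsf{CDH}}

\begin{document}

\title[A \textsf{CDH} space covered by Cantor sets is a Baire space]
{A countable dense homogeneous space covered by Cantor sets is a Baire space:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54E52, Secondary: 46A03, 54B10, 54C35}
\keywords{Countable dense homogeneity; Baire space; Cantor set;
topological vector space}

\begin{abstract}
We give a short direct proof of the theorem of Dobrowolski, Krupski and
Marciszewski that a homogeneous countable dense homogeneous space with a
Cantor set in it is a Baire space. The proof uses one property of countable
dense sets and the Baire Category Theorem for the Cantor set. Homogeneity is
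needed only to put each point into a Cantor set, so the same argument covers
topological vector spaces, their convex subsets, and infinite products.
\end{abstract}

\maketitle

\section{Introduction}

All spaces below are Hausdorff. A \emph{Cantor set} in a space is a subspace
homeomorphic to $2^\omega$.

A separable space $X$ is called \emph{countable dense homogeneous} (\CDH) if
each of its countable dense subsets can be mapped onto any other by a
homeomorphism of $X$. It is a \emph{Baire space} if countable intersections
of its dense open subsets are dense. This note concerns the following link
between the two notions, proved for Tikhonov spaces by Dobrowolski, Krupski
and Marciszewski.\footnote{Results of \cite{DKM} are numbered as in the arXiv
version.}

\begin{thm}[{\cite[Theorem 3.1 and Corollary 3.4]{DKM}}]\label{DKM}
If a homogeneous \CDH\ space contains a Cantor set, then it is a Baire space.
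In particular, all \CDH\ topological vector spaces are Baire spaces.
\end{thm}

The metrizable case goes back to Fitzpatrick and Zhou \cite{FZ}; see also
Hru\v{s}\'ak and Zamora Avil\'es \cite{HZA}, and Medvedev \cite{Mv}. There one
uses a countable base to find a countable dense $G_\delta$-set in a meager
space. The only proof of the general case that we know of is the one in
\cite{DKM}, and it has four parts.
\begin{enumerate}
\item[(a)] A homogeneous space is meager or Baire \cite[Theorem 2.3]{LM}, so
it is enough to rule out meagerness.
\item[(b)] An induction of length $\omega$ yields a countable dense set that
is sequentially crowded, that is, each of its points is the limit of a
sequence of its other points \cite[Lemma 2.4]{DKM}.
\item[(c)] A second countable dense set is chosen to have dense trace on a
Cantor set \cite[Lemma 3.5]{DKM}.
\item[(d)] Meagerness, \CDH\ and (b) give a third countable dense set, made of
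convergent sequences, onto which the second cannot be mapped
\cite[Lemma 3.6]{DKM}.
\end{enumerate}

Our purpose is to show that one observation replaces (a), (b) and (c): every
countable dense set is a \emph{union} of sets whose closures are Cantor sets.
This is checked in one step, with no induction. It supplies both the
convergent sequences and the Cantor sets. Moreover, it supplies Cantor sets
through all points of the dense set, so we get the density of an intersection
of dense open sets directly, and no reduction to meager spaces is needed.
Since (a) and (b) are the steps that depend on homogeneity, the nonhomogeneous
cases treated by additional arguments in \cite{DKM} now come at no extra cost,
cf.\ Section \ref{applications}.

The constructions we use have been used before. The dense union of convergent
sequences is the one from (d); a similar device occurs in the proof by Barman
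and Dow \cite{BD} that separable Fr\'echet spaces are selectively separable.
Unions of countable dense subsets of Cantor sets appear in
\cite[proof of Theorem 2.3]{HZA}, as sets that are nowhere $G_\delta$, and in
\cite[proof of Theorem 4.1]{DKM}, as sequentially crowded sets. Crowded sets
with compact closure also underlie the Miller property of \cite{KMZ}. The
simplification comes from using \CDH\ to transfer the property of being such a
union, rather than separate consequences of it.

\section{All \textsf{CDH} spaces covered by Cantor sets are Baire spaces}

We will prove Theorem \ref{DKM} in the following form.

\begin{thm}\label{main}
Let $X$ be a \CDH\ space in which every point belongs to a Cantor set. Then
$X$ is a Baire space.
\end{thm}

Theorem \ref{DKM} is a special case. In a homogeneous space, a given Cantor
set can be moved so as to contain any given point. A topological vector space
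is homogeneous and, unless it is a single point, it contains a line and hence
a Cantor set.

\begin{proof}[Proof of Theorem \ref{main}]
Call a subset of $X$ a \emph{skeleton} if its closure is a Cantor set. Since
Cantor sets are closed and separable, each point of $X$ lies in a countable
skeleton. Choose one for each point of some countable dense set. Their union
is a countable dense set $D=\{d_n:n\in\omega\}$. Homeomorphisms of $X$ take
skeletons to skeletons, so by \CDH,
\begin{equation}\tag{$*$}\label{star}
\text{every countable dense subset of $X$ is a union of skeletons.}
\end{equation}

Let $U_0,U_1,\ldots$ be dense open subsets of $X$, with intersection $G$. We
may assume that they decrease. By \eqref{star}, the countable dense set
$(D\cap U_n)\cup\{d_n\}$ includes a skeleton containing $d_n$. A skeleton is
metrizable and has no isolated points, so there is a sequence
$S_n\subseteq U_n$ converging to $d_n$. The countable set $S=\bigcup_n S_n$ is
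dense, as $D\subseteq\overline S$. By \eqref{star}, it now suffices to show
that every skeleton $Q\subseteq S$ lies in $\overline G$.

Let $C=\overline Q$ and $n\in\omega$. Since $S_k\subseteq U_n$ for $k\ge n$,
we have
\[
C\setminus\overline{Q\cap U_n}\ \subseteq\ \overline{Q\setminus U_n}\
\subseteq\ \bigcup_{k<n}\bigl(S_k\cup\{d_k\}\bigr).
\]
The set on the left is thus a countable open subset of the Cantor set $C$, so
it is empty. Hence each $U_n\cap C$ is dense and open in $C$, and the Baire
Category Theorem for $C$ gives $Q\subseteq C\subseteq\overline G$.
\end{proof}

\begin{remark}
We do not claim the statement of Theorem \ref{main} as new. For Tikhonov
spaces it can be read off from \cite[Theorem 3.8]{DKM}, which combines
Theorem \ref{DKM} with the decomposition of a \CDH\ space into clopen
homogeneous pieces obtained in \cite{FZ}.
\end{remark}

\begin{remark}
The proof shows that $G$ is not only dense but also separable. Indeed, $S$ is
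a union of countably many skeletons $Q$, and for each of them
$G\cap\overline Q$ is a separable dense subspace of $\overline Q$.
\end{remark}

\section{Products and convex sets with \textsf{CDH}}\label{applications}

The hypothesis of Theorem \ref{main} is easy to check in spaces that need not
be homogeneous. The first example is infinite products. For separable
metrizable $X$, it was shown in \cite[Theorem 3.1]{HZA} that $X$ is a Baire
space whenever $X^\omega$ is \CDH. Arbitrary infinite powers were handled in
\cite[Theorem 4.1]{DKM} by means of a second dichotomy like (a), derived from
the Banach Category Theorem. Medini \cite[Theorem 2.1]{Md} noted that this
proof adapts to products of different factors.

\begin{cor}
Let $X=\prod_{t\in T}X_t$, where $T$ is infinite and each $X_t$ has at least
two points. If $X$ is \CDH, then $X$ and all $X_t$ are Baire spaces.
\end{cor}

\begin{proof}
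Fix a countably infinite $T_0\subseteq T$. Given $x\in X$, let
$C_t\subseteq X_t$ be a two-point set containing $x_t$ for $t\in T_0$, and let
$C_t=\{x_t\}$ otherwise. Then $\prod_{t}C_t$ is a Cantor set containing $x$,
so Theorem \ref{main} applies to $X$. The factors are open continuous images
of $X$, hence Baire spaces as well.
\end{proof}

The second example includes the space $C_p(Y,[0,1])$ of continuous functions
from $Y$ to $[0,1]$ with the pointwise topology, for which a separate argument
is given in \cite[proof of Theorem 5.9]{DKM}.

\begin{cor}
Every \CDH\ convex subset $K$ of a topological vector space is a Baire space.
\end{cor}

\begin{proof}
We may assume that $K$ has more than one point. Then each point of $K$ is an
end of a nondegenerate segment in $K$, and so belongs to the middle-thirds
Cantor set of that segment. Apply Theorem \ref{main}.
\end{proof}

\end{document}
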